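\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of the Schur property for jump parts]{A short proof of the Schur property\\ for jump parts of gradients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kazaniecki, Tselishchev and Wojciechowski showed that weak convergence in the Banach space $\BV(\R^d)$ forces the jump parts of the gradients to converge in norm. We give a short proof, which rests only on Schur's theorem for $\ell^1$, the compactness theorem for $\BV$ and the definition of a jump point. It works in the same way in every dimension and on every open set.
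\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and earlier work}

The purpose of this note is to give a simple explanation of a rigidity property of weakly convergent sequences of functions of bounded variation. By a classical theorem of Schur \cite{Schur}, weakly null sequences in $\ell^1$ tend to zero in norm. For general measures this is false, because densities may oscillate. Motivated by the Dunford--Pettis property, Kazaniecki, Tselishchev and Wojciechowski \cite{KTW} discovered that the jump parts of gradients nevertheless behave like elements of $\ell^1$. Their result concerns the weak topology of the Banach space $\BV$. It fails for the more familiar weak* convergence, as the indicator functions of the intervals $[0,1/n]$ show; see \cite[Chapter 3]{AFP} and \cite{BL} for that notion of convergence.

The proof in \cite{KTW}, the only earlier one known to us, first modifies the sequence by means of Gagliardo's extension theorem and reduces the problem to a flattened Lipschitz graph. It then transfers the oscillation of the jumps to nearby hyperplanes, counts the dyadic cubes on which the functions oscillate, and reaches a contradiction through the Poincar\'e inequality.

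We need none of these steps. The starting point is that the derivative of a compactly supported function in a direction $e$ vanishes when it is projected along $e$. Whatever mass it has on a graph must therefore be cancelled by mass lying off the graph. After a cut-off, this says that the gradients of a weakly null sequence can be large on the graph only if they are also large just beside it, and Schur's theorem rules that out.

\subsection{Definitions and statement of the theorem}

Let $d\ge1$. We write $|\mu|$ for the variation of a real or vector measure $\mu$, and $\|\mu\|$ for the total mass of $|\mu|$. The space $\BV=\BV(\R^d)$ consists of those $u\in L^1(\R^d)$ whose distributional gradient $Du$ is a finite measure, with the norm $\|u\|_{L^1}+\|Du\|$.

Let $B_\rho(x)$ be the open ball with center $x$ and radius $\rho$, and for a unit vector $\nu$ let $B^\pm_\rho(x,\nu)=\{y\in B_\rho(x):\pm(y-x)\cdot\nu>0\}$. A point $x$ belongs to the \emph{jump set} $J_u$ if, for some unit vector $\nu$ and some real numbers $a\ne b$,
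\begin{equation}\label{jump}
\int_{B_\rho^+(x,\nu)}|u-a|\,dy+\int_{B_\rho^-(x,\nu)}|u-b|\,dy=o(\rho^d)\qquad\text{as }\rho\to0.
\end{equation}
The \emph{jump part} $D^ju$ is the restriction of the singular part of $Du$ to the Borel set $J_u$. All we use about it is that
\begin{equation}\label{trivial}
\|D^ju\|\le|Du|(\Sigma)\qquad\text{for every Borel set }\Sigma\supset J_u.
\end{equation}

\begin{theorem}[Kazaniecki, Tselishchev, Wojciechowski]\label{main}
If $f_n\to f$ weakly in $\BV(\R^d)$, then $\|D^j(f_n-f)\|\to0$.
\end{theorem}

Apart from basic measure theory and functional analysis, the proof uses two textbook results.
\begin{itemize}
\item \emph{Schur's theorem} (\cite{Schur}, \cite[Theorem 2.3.6]{AK}). A weakly null sequence in $\ell^1$ tends to $0$ in norm.
\item \emph{The compactness theorem} (\cite[Theorem 3.23]{AFP}). If $\Omega\subset\R^d$ is open, then a bounded sequence in $\BV(\Omega)$ has a subsequence converging in $L^1_\loc(\Omega)$.
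\end{itemize}

\textbf{Remark 1.} The theorem also holds in $\BV(\Omega)$ for an arbitrary open set $\Omega$, with no boundedness or regularity assumption; see Subsection~\ref{open}.

\textbf{Remark 2.} Each of the three lemmas below is proved in full, but each has antecedents. Lemma~\ref{stab} is a form of the classical uniform countable additivity of weakly compact sets of measures \cite[Section IV.9]{DS}. We apply it twice, and the two applications correspond to Lemmas 1 and 2 of \cite{KTW}. Lemma~\ref{proj} is a variant of the usual trace estimate, and the way we use it resembles the standard proof that traces are continuous under strict convergence; cf.\ \cite[Theorem 3.88]{AFP}. Lemma~\ref{cover} adapts Del Nin's proof \cite{DN} that jump sets of locally integrable functions are rectifiable.

\section{Plan of the proof and first reductions}

Subtracting $f$, we may assume that $f_n\to0$ weakly in $\BV$. The sequence is then bounded in $\BV$ and tends to $0$ in the sense of distributions. By the compactness theorem, each of its subsequences has a further subsequence converging in $L^1_\loc$, necessarily to $0$. Hence
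\begin{equation}\label{rellich}
f_n\to0\quad\text{in }L^1_\loc(\R^d).
\end{equation}
For a Borel set $A\subset\R^d$ put
\[
\lambda(A)=\limsup_{n\to\infty}|Df_n|(A).
\]
This set function is finite, monotone and finitely subadditive. In view of \eqref{trivial}, it suffices to find a Borel set $\Sigma$ which contains every $J_{f_n}$ and satisfies $\lambda(\Sigma)=0$.

Call a set $K\subset\R^d$ \emph{thin} if it is compact and there is a basis $E$ of $\R^d$ such that every line parallel to a vector of $E$ meets $K$ in at most one point. We show in turn that $\lambda$ is continuous at the empty set, that $\lambda$ vanishes on thin sets, and that countably many thin sets cover any jump set.

\section{Stabilization of gradient measures}

\begin{lemma}\label{stab}
If $A_1\supset A_2\supset\dots$ are Borel sets with empty intersection, then $\lambda(A_k)\to0$.
\end{lemma}

\begin{proof}
Suppose that $\lambda(A_k)>\eps>0$ for all $k$. For each fixed $n$ we have $|Df_n|(A_k)\to0$ as $k\to\infty$. Choosing $k_1,n_1,k_2,n_2,\dots$ in this order, we therefore obtain strictly increasing sequences $(k_i)$ and $(n_i)$ such that
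\[
|Df_{n_i}|(P_i)>\eps,\qquad\text{where }P_i=A_{k_i}\setminus A_{k_{i+1}}.
\]
Write $Df_{n_i}=h_i|Df_{n_i}|$, where $h_i$ is a Borel field of unit vectors. The sets $P_i$ are disjoint, so
\[
Tu=\Big(\int_{P_i}h_i\cdot dDu\Big)_{i\in\N}
\]
defines a linear operator $T:\BV\to\ell^1$ of norm at most $1$. Thus $(Tf_n)$ is weakly null in $\ell^1$, while the $i$-th coordinate of $Tf_{n_i}$ exceeds $\eps$ for every $i$. This contradicts Schur's theorem.
\end{proof}

\section{The case of a single thin set}

\subsection{Projecting the derivative}

\begin{lemma}\label{proj}
For every thin set $K$ there is a constant $C_K$ such that
\[
|Dv|(K)\le C_K\,|Dv|(\R^d\setminus K)
\]
for all compactly supported $v\in\BV$.
\end{lemma}

\begin{proof}
Let $E$ be a basis as in the definition of a thin set, and fix $e\in E$. Put $\sigma=e\cdot Dv$, and let $\pi$ be the orthogonal projection onto $e^\perp$ (a single point if $d=1$). Since $v$ has compact support, every smooth function $g$ on $e^\perp$ satisfies
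\[
\int g\circ\pi\,d\sigma=-\int v\;e\cdot\nabla(g\circ\pi)\,dx=0.
\]
So the image measure $\pi_\#\sigma$ is zero, that is, $\pi_\#(\sigma|_K)=-\pi_\#(\sigma|_{\R^d\setminus K})$. The map $\pi$ is injective on the compact set $K$, hence a homeomorphism of $K$ onto $\pi(K)$. Therefore
\[
|\sigma|(K)=\|\pi_\#(\sigma|_K)\|=\|\pi_\#(\sigma|_{\R^d\setminus K})\|\le|e|\,|Dv|(\R^d\setminus K).
\]
As $E$ is a basis, $|Dv|\le C\sum_{e\in E}|e\cdot Dv|$ with $C$ depending only on $E$. Summing over $e\in E$ proves the lemma.
\end{proof}

\subsection{Cutting off}\label{cut}

Let $K$ be a nonempty thin set and let $U_k=\{x:\dist(x,K)<1/k\}$. Choose $\eta_k\in C_c^\infty(U_k)$ with $0\le\eta_k\le1$ and $\eta_k=1$ near $K$. Since $D(\eta_kf_n)=\eta_kDf_n+f_n\nabla\eta_k\,dx$, Lemma~\ref{proj} applied to $v=\eta_kf_n$ gives
\[
|Df_n|(K)\le C_K\Big(|Df_n|(U_k\setminus K)+\int|f_n|\,|\nabla\eta_k|\,dx\Big).
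\]
Let $n\to\infty$ with $k$ fixed. The integral tends to $0$ by \eqref{rellich}, so $\lambda(K)\le C_K\lambda(U_k\setminus K)$. The sets $U_k\setminus K$ decrease to the empty set, and Lemma~\ref{stab} yields
\begin{equation}\label{thin}
\lambda(K)=0\qquad\text{for every thin set }K.
\end{equation}

\section{General case: from thin sets to jump sets}

\subsection{Covering the jump set}

A compact Lipschitz graph is thin, since nearly vertical lines meet it at most once. At this point one could therefore simply quote the rectifiability of jump sets. We need less than that, and can prove it directly from \eqref{jump}.

\begin{lemma}\label{cover}
For every $u\in L^1(\R^d)$, the set $J_u$ is covered by countably many thin sets.
\end{lemma}

\begin{proof}
Let $u_t(x)$ be the mean value of $u$ over $B_t(x)$; it is continuous in $x$. For a basis $E\subset\Q^d$ of $\R^d$ and rational numbers $p<q$ and $r>0$, consider the closed set
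\[
F=\{x:\ u_t(x-te)\le p\ \text{ and }\ u_t(x+te)\ge q\ \text{ for all }e\in E,\ 0<t\le r\}.
\]
If $F$ contained both $x$ and $x+2te$, with $e\in E$ and $0<t\le r$, we would have $q\le u_t(x+te)\le p$, which is impossible. So the intersection of $F$ with any closed cube of diameter at most $r\min_{e\in E}|e|$ is thin, and $F$ is a countable union of thin sets.

There are countably many sets $F$, and it remains to check that they cover $J_u$. Let $x,a,b,\nu$ satisfy \eqref{jump}. Exchanging $a$ with $b$ and $\nu$ with $-\nu$ if necessary, we may assume that $b<a$. Choose rational numbers $p,q$ with $b<p<q<a$, and a basis $E\subset\Q^d$ inside the open half-space $\{e:e\cdot\nu>1\}$. For $e\in E$, the ball $B_t(x\pm te)$ lies in $B^\pm_{(1+|e|)t}(x,\nu)$ and fills a proportion of it that does not depend on $t$. By \eqref{jump}, $u_t(x+te)\to a$ and $u_t(x-te)\to b$ as $t\to0$. Hence $x\in F$ when $r$ is small enough.
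\end{proof}

\subsection{Conclusion of the proof}

By Lemma~\ref{cover}, there are thin sets $K_1,K_2,\dots$ whose union $\Sigma$ contains all the sets $J_{f_n}$. The sets $A_k=\Sigma\setminus(K_1\cup\dots\cup K_k)$ decrease to the empty set. By \eqref{thin} and Lemma~\ref{stab},
\[
\lambda(\Sigma)\le\lambda(K_1)+\dots+\lambda(K_k)+\lambda(A_k)=\lambda(A_k)\to0\qquad\text{as }k\to\infty.
\]
Now \eqref{trivial} gives $\limsup_n\|D^jf_n\|\le\lambda(\Sigma)=0$, which proves Theorem~\ref{main}.\qed

\subsection{Arbitrary open sets}\label{open}

To justify Remark 1, let $f_n\to0$ weakly in $\BV(\Omega)$. Then \eqref{rellich} and Lemma~\ref{stab} hold in $\Omega$, with the same proofs. If $K\subset\Omega$ is thin, then $U_k\subset\Omega$ for large $k$, and $\eta_kf_n$ extends by zero to a compactly supported element of $\BV(\R^d)$. So Subsection~\ref{cut} again gives $\lambda(K)=0$. Finally, apply Lemma~\ref{cover} to the extensions of the $f_n$ by zero, and intersect the resulting thin sets with the members of a compact exhaustion of $\Omega$. This covers all the sets $J_{f_n}\subset\Omega$ by countably many thin subsets of $\Omega$, and the proof ends as above.

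\begin{thebibliography}{9}

\bibitem{AK}
F. Albiac and N. J. Kalton, \emph{Topics in Banach Space Theory}, Graduate Texts in Mathematics 233, Springer, New York, 2006.

\bibitem{AFP}
L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{BL}
L. Beck and P. Lahti, \emph{A note on the weak* and pointwise convergence of BV functions}, Nonlinear Anal. 225 (2022), 113028.

\bibitem{DN}
G. Del Nin, \emph{Rectifiability of the jump set of locally integrable functions}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 22 (2021), no. 3; arXiv:2001.04675.

\bibitem{DS}
N. Dunford and J. T. Schwartz, \emph{Linear Operators. Part I: General Theory}, Interscience, New York, 1958.

\bibitem{KTW}
K. Kazaniecki, A. Tselishchev and M. Wojciechowski, \emph{Schur property for jump parts of gradient measures}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5), published online in 2025; arXiv:2307.08396. Numbering refers to the arXiv version.

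\bibitem{Schur}
I. Schur, \emph{\"Uber lineare Transformationen in der Theorie der unendlichen Reihen}, J. Reine Angew. Math. 151 (1921), 79--111.

\end{thebibliography}

\end{document}
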